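\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Graceful Rectangles Inscribed in Jordan Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\par\medskip\noindent{\bf Proof: }}
\def\finishproof{\hfill$\square$\par\medskip}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
An inscribed rectangle is graceful if the loop visits its vertices in their natural order. We prove that every Jordan loop has graceful rectangles whose aspect ratios fill a set of positive measure. Every rectifiable loop, and more generally every Liouville regular loop, has graceful rectangles of all aspect ratios. We also show that such rectangles cannot always be chosen in a connected family, even on a convex analytic loop. This disproves a conjecture of Schwartz.
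\end{abstract}

\section{Introduction}

A {\it Jordan loop\/} is a simple closed curve in the plane, with no regularity assumed. A polygon is {\it inscribed\/} in the loop if its vertices lie on the loop. The Square Peg Conjecture, posed by Toeplitz in 1911 and still open, says that an inscribed square always exists. Vaughan (see [{\bf M}]) showed that an inscribed rectangle always exists.

Schwartz [{\bf S1}] went much further. Orient the loop counterclockwise, and call an inscribed rectangle {\it graceful\/} if the loop visits the vertices in their counterclockwise order around the rectangle. His Trichotomy Theorem provides, for every Jordan loop, a connected set of graceful rectangles whose vertices miss at most $4$ points of the loop. In the {\it hyperbolic\/} case the set realizes every aspect ratio. In the {\it elliptic\/} case the only aspect ratio guaranteed is $1$. In the {\it parabolic\/} case, where the set has arbitrarily small members, no aspect ratio is guaranteed. Schwartz conjectured that the hyperbolic case always occurs.

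Much has since been learned about aspect ratios. After work of Hugelmeyer [{\bf H}], Greene and Lobb [{\bf GL1}] found rectangles of every aspect ratio on smooth loops. Asano and Ike [{\bf AI1}], and independently Guillermou, extended this to {\it Liouville regular\/} loops. This class contains the rectifiable loops, the loops of finite $p$-variation for $p<2$, and the boundaries of H\"older domains; see [{\bf LP}] and [{\bf AI2}]. For an arbitrary Jordan loop, Greene and Lobb [{\bf GL4}] recently obtained a set of aspect ratios of positive measure.

These later theorems do not control the order of the vertices. Apart from squares, and from special classes such as convex loops, we know of no earlier theorem giving a graceful rectangle of prescribed aspect ratio, even on a smooth loop or a polygon. We will prove graceful versions of the theorems of Greene--Lobb and Asano--Ike, with sharp size estimates.

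For $0<\theta<\pi$, a {\it $\theta$-rectangle\/} is a labeled quadruple
$$(z_1,z_2,z_3,z_4)=(o+z,\ o+e^{i\theta}z,\ o-z,\ o-e^{i\theta}z),\qquad o,z\in\C,\quad z\ne0.$$
Its aspect ratio is $\cot(\theta/2)$. Cyclic relabeling changes $\theta$ to $\pi-\theta$. Given a Jordan loop $\gamma:\R/\Z\to\C$, let $A$ be the area of its interior, and let $r$ be the radius of the largest open disk in its interior. Let $D(\theta)$ be the largest diameter of a graceful $\theta$-rectangle on $\gamma$, with $D(\theta)=0$ if there is none.

Let $\lambda=\frac12(x\,dy-y\,dx)$. We define the {\it coiling\/} of $\gamma$ to be
$$\kappa=\inf_{\{\gamma_k\}}\ \lim_{\delta\to0}\ \limsup_{k\to\infty}\ \sup_{|s-t|\le\delta}\left|\int_s^t\gamma_k^*\lambda\right|\ \in[0,\infty].$$
The infimum is over sequences of $C^1$ embeddings converging uniformly to $\gamma$. Liouville regularity means that, for some such sequence, the primitives $\int_0^t\gamma_k^*\lambda$ converge locally uniformly. It implies $\kappa=0$.

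\begin{theorem}[Graceful Rectangles]
\label{main}
The following hold for every Jordan loop $\gamma$.
\begin{enumerate}
\item $\int_0^\pi D^2\ge4A$, and $\int_0^\theta D^2\ge4r^2\theta$ for every $\theta\in(0,\pi)$.
\item If $r^2\min(\theta,\pi-\theta)>2\kappa$ then $\gamma$ has a graceful $\theta$-rectangle.
\item If $\gamma$ is rectifiable then for every $\theta$ it has a graceful $\theta$-rectangle with
$$\ell_1^2+\ell_3^2\ge2r^2\theta^2,\qquad \ell_2^2+\ell_4^2\ge2r^2(\pi-\theta)^2.$$
Here $\ell_k$ is the length of the arc of $\gamma$ from $z_k$ to $z_{k+1}$.
\end{enumerate}
\end{theorem}

On a circle, all the inequalities in Statements 1 and 3 are equalities. Three corollaries follow at once.

\begin{corollary}
\label{measure}
On any Jordan loop $\gamma$, the angles of the graceful rectangles form a set of measure at least $4A/\diam(\gamma)^2$. The aspect ratios of the graceful rectangles of diameter at least $2r$ have positive measure in every neighborhood of $0$ and of $\infty$.
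\end{corollary}

\begin{corollary}
\label{all}
A Liouville regular Jordan loop, and in particular a rectifiable one, has graceful rectangles of every aspect ratio.
\end{corollary}

\begin{corollary}
\label{square}
A Jordan loop with $\kappa<\pi r^2/4$ has a graceful square.
\end{corollary}

These results hold whichever case of the Trichotomy Theorem occurs. They do not assert that the rectangles form a connected set, and the next theorem shows that they cannot.

\begin{theorem}
\label{counter}
For every $\epsilon_0>0$ there is a strictly convex real analytic loop such that $\theta$ varies by less than $\epsilon_0$ on each connected set of inscribed rectangles.
\end{theorem}

So the hyperbolic case need not occur. Moreover, no aspect ratio other than $1$ can be added to the conclusion of the elliptic case.

\medskip
\noindent{\bf Remarks:}\newline
(1) Without gracefulness, the measure bound in Corollary \ref{measure} is Theorem A of [{\bf GL4}], which also contains a version for angles near $0$. Without gracefulness, Corollary \ref{all} is the main theorem of [{\bf AI1}].
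\newline
(2) Corollary \ref{square} covers loops of measure zero which are not Liouville regular. Along one side of a polygon, splice in polygonal double spirals which lie in disjoint disks shrinking to a point. Wind each so tightly that the primitive of $\lambda$ oscillates by about $\kappa_0$ along it. Truncating the sequence shows that $\kappa\le2\kappa_0$, and $\kappa_0>0$ may be as small as we like. On a straight segment, a uniform limit of primitives must be the usual primitive, because an embedded arc crossing a thin rectangle cuts off little area. Such a limit therefore cannot be continuous at the accumulation point.
\newline
(3) We do not settle the Square Peg Conjecture. When $\kappa$ is large, only Statement 1 applies.

\medskip
We obtain Theorem \ref{main} as a limit of the smooth case. For a graceful rectangle $R$ on a smooth loop, let $\alpha_k$ be the arc from $z_k$ to $z_{k+1}$. The {\it action\/} of $R$ is
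$$a(R)=\int_{\alpha_1}\lambda+\int_{\alpha_3}\lambda.$$
It is unchanged by translations, and cyclic relabeling turns it into $A-a(R)$.

\begin{theorem}
\label{selector}
Let $\gamma_\tau$, $0\le\tau\le1$, be a smooth isotopy of smooth Jordan loops enclosing areas $A_\tau$, with $\gamma_0$ a circle of radius $r_0$. There is a continuous function $c$ on $[0,1]\times(0,\pi)$ such that $c(0,\theta)=r_0^2\theta$ and such that, whenever $0<c(\tau,\theta)<A_\tau$, the number $c(\tau,\theta)$ is the action of a graceful $\theta$-rectangle on $\gamma_\tau$.
\end{theorem}

The symplectic description of rectangles, and the idea of selecting an action continuously, are due to Greene and Lobb [{\bf GL1}], [{\bf GL2}]. Sheaves were brought to the problem in [{\bf AI1}]. Our function $c$ is a twisted form of Viterbo's capacity [{\bf V}]. It is built from generating functions in the style of Chaperon [{\bf C}] and Th\'eret [{\bf Th}], with Lagrange multipliers as in [{\bf CF}]. The use of a sheaf parametrized by a unitary group goes back to Tamarkin [{\bf Tam}].

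The new step is to compute $c$ in two ways, on two cylinders in the universal cover of $U(2)$. The first computation shows that $c$ is the integral of $\lambda$ over two forward paths, from $z_1$ to $z_2$ and from $z_3$ to $z_4$. The second shows that these paths do not overlap.

The paper is organized as follows. In \S2 we deduce Theorem \ref{main} from Theorem \ref{selector}. In \S3 we construct a generating function. In \S4 we study its homology and relate the two cylinders. In \S5 we prove Theorem \ref{selector}. In \S6, which is elementary, we prove Theorem \ref{counter}.

\section{The Graceful Rectangle Theorem}

Throughout this section we assume Theorem \ref{selector}.

\subsection{Variation of the Action}

A smooth loop has no small inscribed rectangles, because short chords near a given point are nearly parallel. The bound is locally uniform in the $C^1$ topology. We use this fact often.

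A {\it chain\/} for an inscribed rectangle, graceful or not, is an integer $1$-chain $\mu$ on $\gamma$ with
$$\partial\mu=[z_2]+[z_4]-[z_1]-[z_3].$$
We identify $\mu$ with its multiplicity function on $\gamma$. Two chains with the same boundary differ by a constant. Versions of the next formula appear in [{\bf Ta}], [{\bf S2}] and [{\bf GL4}].

\begin{lemma}
\label{variation}
Suppose that a smooth loop, an inscribed $\theta$-rectangle $R$, and a chain $\mu$ for $R$ vary in a $C^1$ family. If $\nu$ is the outward normal speed of the loop, then
$$\frac d{d\tau}\int_\mu\lambda=\int_\gamma\mu\,\nu\,ds+\frac{\diam(R)^2}4\,\frac{d\theta}{d\tau}.$$
\end{lemma}

\startproof
By Stokes' Theorem, the left side equals $\int\mu\nu\,ds$ plus
$\lambda(\dot z_2)+\lambda(\dot z_4)-\lambda(\dot z_1)-\lambda(\dot z_3)$.
When we substitute $o\pm z$ and $o\pm e^{i\theta}z$ for the vertices, this last sum becomes $|z|^2\dot\theta$.
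\finishproof

\begin{lemma}
\label{analytic}
Let $(\gamma_\tau,\theta_\tau)$ be a real analytic family of loops and angles over a compact interval. Suppose $c$ is continuous and each $c(\tau)$ is the action of a graceful $\theta_\tau$-rectangle on $\gamma_\tau$. Then, away from finitely many $\tau$, these rectangles can be chosen to form a $C^1$ family.
\end{lemma}

\startproof
We use the basic properties of compact subanalytic sets [{\bf DM}]. The pairs $(\tau,R)$, with $R$ a graceful $\theta_\tau$-rectangle on $\gamma_\tau$, form a compact semianalytic set on which $a$ is analytic. For fixed $\tau$ this set has finitely many components, each connected by piecewise $C^1$ paths. By Lemma \ref{variation}, $a$ is constant on each of them.

Thus the image in the $(\tau,a)$-plane is subanalytic with finite vertical slices. Away from finitely many $\tau$ it is a finite union of disjoint continuous graphs. Over each remaining interval $c$ follows one of these graphs. Definable choice gives a subanalytic family of rectangles over that graph, and such a family is piecewise $C^1$.
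\finishproof

\subsection{Analytic Loops}

Gracefulness makes the selected action monotone in the domain. A related estimate, for families of loops whose rectangles are all assumed to be of a special type, appears in [{\bf GL3}].

\begin{lemma}
\label{bounds}
Let $\gamma$ be a real analytic loop whose interior contains a closed disk of radius $r_0$. For each $\theta$ there is a graceful $\theta$-rectangle $R$ on $\gamma$ with
\begin{equation}
\label{twosided}
r_0^2\theta\le a(R)\le A-r_0^2(\pi-\theta).
\end{equation}
Moreover, $\int_0^\theta D^2\ge4r_0^2\theta$ and $\int_0^\pi D^2\ge4A$.
\end{lemma}

\startproof
Map a round annulus conformally onto the region between the disk and $\gamma$. The map extends conformally across the boundary. The images of the concentric circles form an analytic family $\gamma_\tau$ with $\nu>0$ and $\gamma_1=\gamma$. Let $c$ be given by Theorem \ref{selector}, and fix $\theta$.

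Consider the largest interval starting at $\tau=0$ on which $0<c<A_\tau$. The chain $\alpha_1+\alpha_3$ of a graceful rectangle has $0\le\mu\le1$. By Lemmas \ref{variation} and \ref{analytic}, both $c$ and $A_\tau-c$ are nondecreasing on this interval. Hence the interval is all of $[0,1]$, and $c(\theta)=c(1,\theta)$ is an action satisfying (\ref{twosided}).

As $\theta\to0$, the sides $z_1z_2$ and $z_3z_4$ shrink. Each of the disjoint arcs $\alpha_1,\alpha_3$ is then either short or nearly all of $\gamma$. So $c(\theta)$ can accumulate only at $0$ or $A$, and (\ref{twosided}) excludes $A$. Likewise $c(\theta)\to A$ as $\theta\to\pi$. Applying the same two lemmas with $\gamma$ fixed, we get $c'\le D^2/4$ off a discrete subset of $(0,\pi)$. Integration finishes the proof.
\finishproof

\subsection{The Limiting Argument}

Now let $\gamma$ be any Jordan loop, and let $\gamma_k\to\gamma$ be uniformly convergent analytic embeddings. Images of circles under the Riemann map provide such a sequence. Any compact subset of the interior of $\gamma$ is eventually inside $\gamma_k$. So $\liminf A_k\ge A$, and we may apply Lemma \ref{bounds} to $\gamma_k$ with radii $r_k\to r$.

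A nondegenerate limit of graceful rectangles on the $\gamma_k$ is graceful on $\gamma$, because the parameters of the vertices have distinct limits. Hence $\limsup D_k\le D$ pointwise. For the same reason $D$ is upper semicontinuous, and so measurable.

\medskip
\noindent{\bf Proof of Statement 1:}
The functions $D_k$ are uniformly bounded, so Statement 1 follows from Lemma \ref{bounds} and the reverse Fatou Lemma. This step follows the idea of [{\bf GL4}].
\finishproof

\noindent{\bf Proof of Statement 2:}
Choose $\{\gamma_k\}$ so that the quantity in the definition of $\kappa$ has a value $\kappa'$ with $2\kappa'<r^2\min(\theta,\pi-\theta)$. After $C^1$-small perturbations, the $\gamma_k$ are analytic. Let $R_k$ satisfy (\ref{twosided}), and pass to a convergent subsequence.

Suppose that the limit is a point. Since $\gamma$ is injective, three of the four parameter intervals shrink to points along a further subsequence. If those of $\alpha_1$ and $\alpha_3$ shrink, then (\ref{twosided}) gives $r^2\theta\le2\kappa'$. Otherwise those of $\alpha_2$ and $\alpha_4$ shrink, and $r^2(\pi-\theta)\le2\kappa'$. Both are false, so the limit is a graceful $\theta$-rectangle.
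\finishproof

\noindent{\bf Proof of Statement 3:}
Let $z:[0,1]\to\C$ be a path of constant speed $\ell$ with $z(1)=e^{i\theta}z(0)$. Write $z(t)=\sum c_je^{i\omega_jt}$, where $\omega_j=\theta+2\pi j$. Since $\omega_j\le\omega_j^2/\theta$,
$$\int_z\lambda=\frac12\sum\omega_j|c_j|^2\le\frac{\ell^2}{2\theta}.$$
Put the origin at the center of $R_k$. This estimate and (\ref{twosided}) give the two desired inequalities for $R_k$, with $r_k$ in place of $r$.

Since $\gamma$ is rectifiable, the derivative of its Riemann map lies in the Hardy space $H^1$ [{\bf P}, Theorem 6.8]. Using that parametrization we have $\gamma_k'\to\gamma'$ in $L^1$. For this sequence $\kappa'=0$, so a subsequence of the $R_k$ has a nondegenerate limit. The lengths of the arcs converge as well.
\finishproof

\section{The Generating Function}

\subsection{The Setup}

Let $C$ be the circle of area $1$ centered at $0$. Let $\phi$ be a compactly supported Hamiltonian diffeomorphism of $\C$, and let $\gamma=\phi(C)$. We write points of $\C^2$ as $x=(x^1,x^2)$. Let $\langle\,,\rangle$ be the real inner product, let $\omega(x,y)=\langle ix,y\rangle$, and let $\lambda=\frac12\omega(x,dx)$.

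Let $M_\theta\in U(2)$ fix the diagonal $\Delta$ pointwise and multiply its orthogonal complement by $e^{i\theta}$. A $\theta$-rectangle is the same thing as a solution of $M_\theta(z_1,z_3)=(z_2,z_4)$ with $z_1\ne z_3$. The map $\sigma=M_\pi$ swaps the coordinates. Put
$$\Phi=\phi\times\phi,\qquad\Psi_\theta=\Phi^{-1}M_\theta\Phi,\qquad T(x)=T_0(x^1)+T_0(x^2),$$
where $T_0$ is the compactly supported primitive of $\phi^*\lambda-\lambda$.

The universal cover of $U(2)$ is $\R\times SU(2)$. A point $p=(w,h)$ of the cover lies over $g=e^{\pi iw}h$. Fix a large number $N$, to be specified in \S\ref{exchangesec}. We only consider points with $|w|<N+1$, and we set
$$X=[-N,N)\times SU(2).$$

\subsection{Unitary Maps}

Let $F(v,\zeta)$ be a function of $v\in\C^2$ and possibly of auxiliary variables $\zeta$. We say that $F$ {\it generates\/} a map of $\C^2$ if the equations
$$v=\frac{x+y}2,\qquad\nabla_vF=i(y-x)$$
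define a bijection from $\{\nabla_\zeta F=0\}$ to the set of points $(x,y)$ on the graph of the map.

Multiplication by $e^{2\pi is}$ is generated by $-\tan(\pi s)|v|^2$, except at the poles of the tangent. We remove the poles with auxiliary variables. Choose a smooth function $\chi$, compactly supported in $(0,1)$ and equal to $\pi^{-1/2}$ near $1/2$. Then
$$\chi_0(s)=-\tan(\pi s)-\sum_{j\in\Z}\frac{\chi(s-j)^2}{s-j-1/2}$$
is smooth and has period $1$. Fix an integer $J>N+2$. For a Hermitian $2\times2$ matrix $L$ with spectrum in $(-J,J)$, and for $\zeta_j\in\C^2$, define
\begin{equation}
\label{form}
F_L=\langle\chi_0(L)v,v\rangle+\sum_{|j|\le J}\Big(2\langle\chi(L-j)v,\zeta_j\rangle-\langle(L-j-\tfrac12)\zeta_j,\zeta_j\rangle\Big).
\end{equation}
This form is smooth in $L$ and generates $e^{2\pi iL}$. To see this, work on an eigenline with eigenvalue $s$. Away from the poles, eliminating the $\zeta_j$ leaves $-\tan(\pi s)|v|^2$. When $s=j+1/2$, the condition $\nabla_\zeta F=0$ forces $v=0$ and leaves $\nabla_vF=2\pi^{-1/2}\zeta_j$ arbitrary. This describes the map $-1$.

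We use two charts, $\{h\ne-1\}$ and $\{h\ne1\}$. On them $g=e^{2\pi iL}$, where $L$ is respectively
$$L_+=\frac w2+\frac{\log h}{2\pi i},\qquad L_-=\frac{w+1}2+\frac{\log(-h)}{2\pi i}.$$
On the overlap, $L_--L_+$ is the projection onto one eigenline of $h$.

\subsection{The Composite Function}

Write $\phi$ as a product of $m$ compactly supported, $C^1$-small Hamiltonian diffeomorphisms. Each has a compactly supported generating function $u_j$ on $\C$. The corresponding factor of $\Phi$ is generated by $u_j(v^1)+u_j(v^2)$, and its inverse by the negative of this. For $0<\theta<\pi$, the map $M_\theta^{-1}$ is generated by $\frac12\tan(\theta/2)|v^1-v^2|^2$.

Consider the following $2m+3$ maps, in order: $g$, the factors of $\Phi$, the map $M_\theta^{-1}$, the factors of $\Phi^{-1}$, and the identity. Let $F_0=F_L,F_1,\dots,F_{2m+2}=0$ be their generating functions. With indices mod $2m+3$, and with $\xi=(x_0,\dots,x_{2m+2},\zeta)$, define on each chart
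$$f(p,\xi)=w+\sum_kF_k\Big(\frac{x_k+x_{k+1}}2\Big)+\frac12\sum_k\omega(x_k,x_{k+1}).$$
We can write
$$f=w+q_p(\xi)+b(\xi).$$
Here $q_p$ is a quadratic form, nondecreasing in $\theta$. The function $b$ is bounded, has bounded gradient, and does not depend on $p$ or $\theta$. We call the case $b=0$, where $\phi$ is the identity, the {\it linear case}. Fix $K\ge\sup|b|+2\sup|T|$.

\begin{lemma}
\label{critical}
The solutions of $\nabla_\xi f=0$ correspond, via $x=x_0$, to the solutions of $gx=\Psi_\theta x$. At such a point,
\begin{equation}
\label{value}
f=w+T(gx)-T(x),\qquad\partial_\theta f=\tfrac14|\phi(x^1)-\phi(x^2)|^2.
\end{equation}
If $p$ moves so that $g^{-1}\dot g=2\pi iE$, then
\begin{equation}
\label{derivative}
\dot f=\operatorname{tr}E-\pi\langle Ex,x\rangle.
\end{equation}
\end{lemma}

\startproof
Let $\epsilon_k=\nabla_vF_k-i(x_{k+1}-x_k)$. The gradient of $f$ in $x_k$ is $(\epsilon_{k-1}+\epsilon_k)/2$. As the number of indices is odd, these gradients all vanish exactly when every $\epsilon_k$ does. Together with $\nabla_\zeta f=0$, this says that the $k$th map sends $x_k$ to $x_{k+1}$ for all $k$. That is the first claim.

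On the graph of a map generated by $F$, the function $F+\frac12\omega(x,y)$ has differential $\frac12\omega(y,dy)-\frac12\omega(x,dx)$. So it vanishes for our linear maps. The factors of $\Phi$ contribute $T(gx)$ in total, and those of $\Phi^{-1}$ contribute $-T(x)$. This gives the value of $f$. The formula for $\partial_\theta f$ comes from differentiating the one term that contains $\theta$.

If $-1$ is not an eigenvalue of $g$, eliminating $\zeta$ from $F_0$ leaves the form $\langle i(g-1)(g+1)^{-1}v,v\rangle$. At $v=(g+1)x/2$, its derivative in $g$ is $\frac12\langle i\dot gx,gx\rangle=-\pi\langle Ex,x\rangle$. The point $(v,\zeta)$ depends continuously on $(p,x)$, so this formula for $\dot F_0$ holds for all $g$. Finally, $\dot w=\operatorname{tr}E$.
\finishproof

Give $SU(2)$ the round metric of radius $1/\pi$. Its unit tangent vectors correspond to matrices $E$ with eigenvalues $\pm1/2$. So, wherever $\nabla_\xi f=0$, Equation \ref{derivative} gives
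\begin{equation}
\label{eikonal}
|\nabla_hf|=\frac\pi2|x|^2=1-\partial_wf.
\end{equation}

\section{The Homology Groups}

\subsection{The Definition}

All coefficients are in $\F$. We want to study the compactly supported cohomology of the sublevel sets of $f$. The two charts give different functions, so we glue at the level of sheaves.

Let ${\cal K}_\pm$ be the derived direct image with proper supports of the constant sheaf on $\{F_{L_\pm}(v,\zeta)\le u\}$ under the map $(p,v,\zeta,u)\mapsto(p,v,u)$. On the overlap of the charts, shift the index $j$ in (\ref{form}) by one on the eigenline where $L_+$ and $L_-$ differ. The two forms then agree, except for one uncoupled summand of real rank $2$ in each. This summand is positive definite for $L_+$ and negative definite for $L_-$.

A positive summand does not change the direct image, and a negative one shifts it by its rank. Hence ${\cal K}_+\cong{\cal K}_-[2]$ on the overlap. We glue these two complexes into one complex $\cal K$.

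Let $Z$ be a locally compact space with a map to the space of parameters $(\theta,p)$. Usually $\theta$ is fixed and $Z\subset X$. For a continuous function $\psi$ on $Z$, define $V_j(Z,\psi)$ to be the dual vector space of
$$H^j_c\big(\{u+(f-F_0)\le\psi\};\ {\cal K}\big).$$
The set here lies in $Z\times(\C^2)^{2m+3}\times\R$, and $\cal K$ is pulled back using $v=(x_0+x_1)/2$. Over either chart, this cohomology is just $H_c^*(\{f\le\psi\})$, up to an even shift. We write $V^0$ for the groups in the linear case. The following properties are standard facts about $H_c^*$.

\begin{enumerate}
\item There are natural maps on $V$ when we increase $\psi$, decrease $\theta$, or include a closed subset $Z'$ in $Z$. There is a long exact sequence for $V(Z')\to V(Z)\to V(Z-Z')$, and a Mayer--Vietoris sequence for a cover by two closed sets.
\item If $\psi_k$ decreases to $\psi$, the cohomology for $\psi$ is the direct limit of the cohomologies for the $\psi_k$.
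\item There are natural maps $V^0(Z,\psi-K)\to V(Z,\psi)\to V^0(Z,\psi+K)$.
\item For a point $p$, the group $V^0(p,t)$ is zero if $t<w$. If $t\ge w$, it is one copy of $\F$ in a degree $d(p)$. Up to the shift just mentioned, $d(p)$ is the index plus the nullity of $q_p$.
\end{enumerate}

By Properties 3 and 4, $V(Z,t)=0$ for very negative $t$. The degree $d(p)$ is even, because $q_p(i\xi)=q_p(\xi)$. All but a bounded number of the variables $\zeta_j$ are uncoupled in (\ref{form}). Counting the negative ones gives
\begin{equation}
\label{degree}
d(p)=4J+2w+O(1),
\end{equation}
with an error bounded in terms of $m$ alone.

\subsection{The Morse Lemma}

A {\it piece\/} $Z$ is a compact manifold with corners $\overline Z$, mapped smoothly to the parameter space, from which some closed boundary faces have been deleted. A covector of $\overline Z$ is {\it admissible\/} if it is a nonnegative combination of the inward conormals of the retained faces and the outward conormals of the deleted faces through its base point. At an interior point only $0$ is admissible.

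For smooth $\psi$, a {\it critical point\/} of $f-\psi$ on $Z$ is a point over $\overline Z$ where $\nabla_\xi f=0$ and the differential of $f-\psi$ along $\overline Z$ is admissible.

We call $Z$ {\it tame\/} if the differential of $q(\xi)$ along $\overline Z$ is never admissible when $\xi$ is a nonzero vector in the kernel of $q$. By Lemma \ref{critical}, such vectors correspond to solutions $x\ne0$ of $gx=M_\theta x$, and they satisfy $\partial_wq<0$. So tameness holds at a point of $\overline Z$ in either of these situations:
\begin{itemize}
\item The matrix $g-M_\theta$ is invertible.
\item The vector $\partial_w$ is tangent to $\overline Z$, and admissible covectors are nonnegative on it.
\end{itemize}
The second situation is the reason for the half-open interval in the definition of $X$. With one exception in \S\ref{second}, every piece we use is tame for these two reasons.

\begin{lemma}
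\label{morse}
Let $Z$ be tame. The critical values of $f-\psi$ on $Z$ form a compact set. If $[t_0,t_1]$ misses this set, then $V(Z,\psi+t_0)\to V(Z,\psi+t_1)$ is an isomorphism. In particular, if there are no critical points then $V(Z,\psi)=0$.
\end{lemma}

\startproof
Consider a sequence of points over $\overline Z$ along which $\nabla_\xi f\to0$ and the differential of $f-\psi$ along $\overline Z$ is within $o(1)$ of an admissible covector. We may assume that the base points converge in one chart. Suppose $|\xi|\to\infty$. Divide the two conditions by $|\xi|$ and $|\xi|^2$ respectively. A limit of $\xi/|\xi|$ then contradicts tameness. So every such sequence accumulates at a critical point. This proves compactness.

For the isomorphism we use two facts about the microsupport $SS$.
\begin{itemize}
\item Let $\pi:B\times\R^k\to B$ be the projection. Every covector in $SS(R\pi_!{\cal F})$ is a limit of the $B$-components of covectors in $SS({\cal F})$ whose $\R^k$-components tend to $0$. This is due to Tamarkin; see [{\bf GS}, Theorem 1.16].
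\item Let $I$ be an open interval with coordinate $t$. If a complex on $B\times I$ has support proper over $I$, and its microsupport contains no nonzero multiple of $dt$, then its direct image on $I$ is constant [{\bf GS}, Corollary 1.10 and its proof].
\end{itemize}
Enlarge $\overline Z$ slightly to a manifold $B$. Forgetting the fiber variables gives a complex $\cal S$ on $B\times\R$, whose cohomology on $B\times\{t\}$ has dual $V(Z,\psi+t)$. Locally on $B$, it is the direct image with proper supports of the constant sheaf on the part of $\{f-\psi\le t\}$ over $Z$. The microsupport of that constant sheaf consists of covectors $\upsilon+s\,(dt-d(f-\psi))$, with $\upsilon$ admissible and $s\ge0$, and with $s=0$ unless $t=f-\psi$.

By the first fact, a nonzero multiple of $dt$ in $SS({\cal S})$ at level $t$ produces a sequence as above, and hence a critical point with value $t$. The second fact, applied to a neighborhood of $[t_0,t_1]$, now gives the isomorphism.
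\finishproof

Call a parameter $(\theta,p)$ {\it free\/} if there is $\delta>0$ such that $|gx-\Psi_\theta x|\ge\delta|x|$ for all $x$. This is an open condition on $p$. Since $\Psi_\theta-M_\theta$ is bounded, it implies that $g-M_\theta$ is invertible.

\begin{lemma}
\label{free}
Let $Z$ be a compact connected set of free parameters. Then $d$ is constant on $Z$, and $V_j(Z,\psi)$ is naturally the \v Cech homology $H_{j-d}(Z\cap\{w\le\psi\})$.
\end{lemma}

\startproof
Over a free point $p$ the only critical point is $x=0$, with value $w$. By Lemma \ref{morse} and Property 2, $V(p,t)$ vanishes for $t<w$ and is constant for $t\ge w$. The maps of Property 3 therefore identify it with $V^0(p,t)$. The forms $q_p$ are nondegenerate on $Z$, so at large levels these groups form a rank one local system. Over $\F$ it is trivial.
\finishproof

\subsection{The Exchange Isomorphism}
\label{exchangesec}

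Let $Y_1\subset X$ be the cylinder where $h$ is diagonal, and let $Y_2\subset X$ be the cylinder where $h$ is antidiagonal. Let $n$ be the value of $d$ at $(w,1)$ for $0<w<\theta/\pi$. The form $q$ is nondegenerate at these points, so the even number $n$ is independent of $w$ and $\theta$.

\begin{lemma}
\label{exchange}
Suppose $N$ is large in terms of $m$ and $K$. For $|t|\le2$ there are isomorphisms
$$V_{n-1}(Y_2,t-\tfrac12)\cong V_n(Y_1,t)$$
which commute with increasing $t$ and with decreasing $\theta$.
\end{lemma}

\startproof
Write
$$h=\begin{pmatrix}e^{i\vartheta_1}\cos\pi\beta&-e^{-i\vartheta_2}\sin\pi\beta\\ e^{i\vartheta_2}\sin\pi\beta&e^{-i\vartheta_1}\cos\pi\beta\end{pmatrix},\qquad0\le\beta\le\tfrac12.$$
Then $\beta$ is the distance from $h$ to the diagonal circle, $Y_1=\{\beta=0\}$, and $Y_2=\{\beta=\frac12\}$.

\medskip
\noindent{\bf Step 1:} We show that $V_j(X,t-\beta)=0$ for $j\ge n$.

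The function $t-\beta$ is a decreasing limit of smooth functions $\psi$ on $SU(2)$ with $|\psi|\le3$ and $|\nabla\psi|<1$. By Property 2 it suffices to treat such a $\psi$. By (\ref{eikonal}), we cannot have both $\partial_wf=0$ and $\nabla_hf=\nabla\psi$. So all critical points of $f-\psi$ on $X$ have $w=\pm N$. By (\ref{value}), their values are within $K+3$ of $\pm N$. Hence
$$V(X,\psi-N+K+4)\to V(X,\psi)$$
is an isomorphism. For large $N$ it factors through $V^0(X,-N+2K+7)$.

Only points with $w\le-N+2K+7$ contribute to this last group. For large $N$, Equation \ref{degree} gives $d(p)\le n-5$ at all these points. Since $\dim X=4$, the Leray spectral sequence shows that the group vanishes in degrees $j\ge n$.

\medskip
\noindent{\bf Step 2:} We show that $V_j(X-Y_1,t-\beta)\cong V_{j-2}(Y_2,t-\frac12)$.

Consider the piece $\widehat X=[-N,N)\times(S^1)^2\times(0,\frac12]$, with coordinates $(w,\vartheta_1,\vartheta_2,\beta)$. For $\Lambda>1$ put $\psi=t-\frac12+\Lambda(\frac12-\beta)$. A critical point of $f-\psi$ on $\widehat X$ must have $\partial_wf\ge0$ and $\partial_\beta f+\Lambda\le0$. By (\ref{eikonal}), the first condition gives $|\partial_\beta f|\le1$, which contradicts the second. So $V(\widehat X,\psi)=0$. Letting $\Lambda$ decrease to $1$, we get $V(\widehat X,t-\beta)=0$.

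The map $\pi:\widehat X\to X-Y_1$ is proper. It is a circle bundle over $Y_2$ and a homeomorphism elsewhere. Hence there is an exact triangle
$$\F\to R\pi_*\F\to(\F)_{Y_2}[-1].$$
Tensor this with the complex on $X-Y_1$ which computes the cohomology at level $t-\beta$, and take $H_c^*$. The middle term gives zero, so the connecting map is the isomorphism we want.

\medskip
By Step 1, the boundary map $V_{n+1}(X-Y_1,t-\beta)\to V_n(Y_1,t)$ is an isomorphism. We compose it with Step 2. Both are connecting maps of exact sequences, so they commute with the maps of Property 1.
\finishproof

\section{The Selected Rectangle is Graceful}

\subsection{The Walls}

For $s\in\R^2$ let $g_s=\diag(e^{2\pi is_1},e^{2\pi is_2})$. Define
$$P_1(s)=\big(s_1+s_2,\ e^{-\pi i(s_1+s_2)}g_s\big),\qquad P_2(s)=(-\tfrac12,i\sigma)\cdot P_1(s).$$
These maps give coordinates on $Y_1$ and $Y_2$, with $s$ taken modulo $(1,-1)$. The equation $gx=\Psi_\theta x$ reads $g_sx=\Psi_\theta x$ on $Y_1$, and $g_sx=\Psi_{\theta+\pi}x$ on $Y_2$.

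We call $s_1+s_2$ the {\it height}. The {\it level\/} of a point is the value of $f$ over $Y_1$, and of $f+\frac12$ over $Y_2$. Accordingly, we write $V^{\le t}(Z)$ for $V(Z,t)$ when $Z\subset Y_1$, and for $V(Z,t-\frac12)$ when $Z\subset Y_2$.

\begin{lemma}
\label{walls}
The points $P_1(s)$ and $P_2(s)$ are free in each of these cases.
\begin{enumerate}
\item Exactly one of $s_1,s_2$ is an integer.
\item The point $s$ differs from a point of $\Z^2$ by a small nonzero vector $(\epsilon_1,\epsilon_2)$ with $\epsilon_1\epsilon_2\ge0$.
\end{enumerate}
The meaning of small is locally uniform in $\theta$, and in $\phi$ with respect to the $C^1$ topology on maps supported in a fixed disk.
\end{lemma}

\startproof
Let $\vartheta$ be $\theta$ or $\theta+\pi$, and suppose that $y=g_sx=\Psi_\vartheta x$. Then
\begin{equation}
\label{sides}
\phi(y^1)-\phi(x^1)=\phi(x^2)-\phi(y^2)=\frac{e^{i\vartheta}-1}2\big(\phi(x^1)-\phi(x^2)\big).
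\end{equation}
We first show that $x=0$. In Case 1, one of the first two expressions vanishes. So all four coordinates are equal, and they are fixed by a nontrivial rotation.

In Case 2, put $\epsilon=|\epsilon_1+\epsilon_2|=|\epsilon_1|+|\epsilon_2|$. Since $\phi$ is bi-Lipschitz, (\ref{sides}) puts all four coordinates within $O(\epsilon|x^1|)$ of $x^1$. On such a disk $D\phi$ varies by $o(1)$ as $\epsilon\to0$, uniformly in $x^1$, because $\phi$ has compact support. The first equality in (\ref{sides}) now gives
$$(y^1-x^1)+(y^2-x^2)=o(\epsilon|x^1|).$$
But the left side is $2\pi i(\epsilon_1+\epsilon_2)x^1+O(\epsilon^2|x^1|)$. For small $\epsilon$ this forces $x^1=0$, and then $x=0$.

The same argument applies with $\phi$ replaced by the linear map $D\phi(0)$, or by the identity. These two cases give the bound $|gx-\Psi_\theta x|\ge\delta|x|$ near $0$ and near infinity respectively. Compactness gives it elsewhere.
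\finishproof

For small $\eta>0$, consider the polygonal path with vertices
$$(\eta,0),\quad(1-\eta,0),\quad(1,-\eta),\quad(1,\eta-1),\quad(1+\eta,-1).$$
It closes up in either cylinder, and it consists of free points. Round its corners slightly to get a smooth circle $\Gamma$ of free points. This circle is transverse to $\partial_w$ and passes through $(\eta/2,\eta/2)$. The height on $\Gamma$ has only the critical values $\eta$ and $1-\eta$. Between these values its sublevel sets are arcs. By Lemma \ref{free},
\begin{equation}
\label{arc}
V^{\le t}(\Gamma)\text{ is one copy of }\F\text{, in even degree, for }\eta<t<1-\eta.
\end{equation}

The circle $\Gamma$ cuts $Y_j$ into an upper part $Y_j^+$ and a lower part $Y_j^-$, both containing $\Gamma$. The squares $[k,k+1]\times[0,1]$ tile the cylinder. By Lemma \ref{walls}, the points of $Y_j^+$ which are not free lie in squares with $k\ge0$. Those of $Y_j^-$ lie in squares with $k\le-1$.

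\begin{lemma}
\label{chains}
A critical point of $f$ on $Y_j^\pm$ with level $t\in(\eta,1-\eta)$ determines a $\theta$-rectangle inscribed in $\gamma$, and a chain $\mu$ for it with $\int_\mu\lambda=t$. Furthermore:
\begin{enumerate}
\item On $Y_1^+$, the chain is the sum of a counterclockwise path from $z_1$ to $z_2$ and a counterclockwise path from $z_3$ to $z_4$.
\item On $Y_2^-$, the chain satisfies $\mu\le1$ everywhere.
\end{enumerate}
\end{lemma}

\startproof
Critical points over $\Gamma$ have level $\eta$ or $1-\eta$. Those over $w=\pm N$ have level within $K+1$ of $\pm N$. So our point is interior, and (\ref{derivative}) gives $x\in C\times C$. If $x\in\Delta$ then $s\in\Z^2$ and the level is an integer. Hence $x\notin\Delta$, and
$$(z_1,z_3)=\Phi(x),\qquad(z_2,z_4)=\Phi(gx)$$
is an inscribed $\theta$-rectangle.

Let $\mu$ be the sum over $k=1,2$ of the paths $u\mapsto\phi(e^{2\pi iu}x^k)$, with $u$ running from $0$ to $s_k$. This is a chain for the rectangle, and $\int_\mu\lambda=s_1+s_2+T(g_sx)-T(x)$. By (\ref{value}), this is the level. On $Y_1^+$ we may take $s_1,s_2\ge0$. On $Y_2^-$ we may take $s_1\le0\le s_2\le1$.
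\finishproof

\subsection{The Selector}

Let $t>0$. For small $\epsilon>0$, the point $p_\epsilon=P_1(\epsilon,\epsilon)$ is free and $V_n(p_\epsilon,t)=\F$. Let $e_t\in V_n^{\le t}(Y_1)$ be the image of the generator. By Lemma \ref{free}, it does not depend on $\epsilon$, and it is compatible with increasing $t$. Define
$$c=\inf\big(\{t>0:\ e_t=0\}\cup\{2\}\big).$$

\begin{lemma}
\label{continuity}
The maps which decrease $\theta$ take $e_t$ to $e_t$. The number $c$ is jointly continuous in $\theta$ and in the functions $u_j$, as these vary in the $C^2$ topology with supports in a fixed disk.
\end{lemma}

\startproof
Let $\theta<\theta'$, and choose $p_\epsilon$ free for all angles in $[\theta,\theta']$. The two forms $q\le q'$ at $p_\epsilon$ are nondegenerate with the same index. A maximal negative subspace for $q'$ is then one for $q$, and it carries both generators. So the natural map is an isomorphism at $p_\epsilon$ in the linear case, and by Property 3 in general. This proves the first claim, and shows that $c(\theta)\le c(\theta')$.

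Let $\Lambda$ exceed the expression for $\partial_\theta f$ in (\ref{value}) on the ball $\pi|x|^2\le2$. On $[\theta,\theta']\times Y_1$, with first coordinate $\vartheta$, put $\psi=t+\Lambda(\vartheta-\theta)$. A critical point of $f-\psi$ on $[\theta,\theta')\times Y_1$ would have $\partial_wf\ge0$ and $\partial_\vartheta f\ge\Lambda$. This is impossible by (\ref{eikonal}). So the inclusion of $\{\theta'\}\times Y_1$ in $[\theta,\theta']\times Y_1$ induces an isomorphism at level $\psi$. The classes $e$ at the two ends have the same image, by Lemma \ref{free} for $[\theta,\theta']\times\{p_\epsilon\}$. Hence $c(\theta')\le c(\theta)+\Lambda(\theta'-\theta)$.

Finally, suppose $b$ changes by at most $\delta$ in the sup norm. Inclusions of sublevel sets give maps in both directions which raise the level by $\delta$. They commute with the maps of Property 3, so they preserve the generator at $p_\epsilon$. Thus $c$ changes by at most $\delta$.
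\finishproof

\subsection{The First Cylinder}

\begin{lemma}
\label{firstcyl}
For $\eta<t<1-\eta$, we have $e_t=0$ if and only if the map $V^{\le t}(\Gamma)\to V^{\le t}(Y_1^+)$ is zero. If $\eta<c<1-\eta$, then $f$ has a critical point on $Y_1^+$ at level $c$.
\end{lemma}

\startproof
Let $\widehat e$ be the generator in (\ref{arc}). Since $p_{\eta/2}\in\Gamma$, it maps to $e_t$.

Put $\psi=2w+2N+2$, so that $\psi\ge2$ on $X$. A critical point of $f-\psi$ on $Y_1^--\Gamma$ would have $\partial_wf\ge2$, contrary to (\ref{eikonal}). So $V(\Gamma,\psi)\to V(Y_1^-,\psi)$ is an isomorphism. By Lemma \ref{free}, $\widehat e$ is nonzero in $V(\Gamma,\psi)$, where it is the class of a point on a circle. Hence $\widehat e$ is nonzero in $V^{\le t}(Y_1^-)$.

The Mayer--Vietoris sequence now shows that $V^{\le t}(Y_1^+)\to V^{\le t}(Y_1)$ is injective. This gives the first claim. It follows that $V^{\le t}(Y_1^+)$ changes as $t$ passes $c$, and Lemma \ref{morse} gives the second claim.
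\finishproof

\begin{lemma}
\label{round}
In the linear case, $c=\theta/\pi$.
\end{lemma}

\startproof
Take $\eta$ small and $t=2\eta$. Points with $w>t$ contribute nothing to $V^{\le t}(Y_1^+)$, and the remaining points of $Y_1^+$ are free. So $\widehat e$ is nonzero there by Lemma \ref{free}. Hence $c>0$.

Now take $t=\theta/\pi$, and let $I$ be the segment of points $P_1(u,u)$ with $\epsilon\le u\le\theta/2\pi$. The form $q$ is nondegenerate on $I$ except at the upper endpoint $p$. There its kernel is a complex line on which $\partial_wq<0$, so $d(p)=n+2$. Thus $V_n(p,t)=0$. Also $V(I-p,t)=0$, since a half-open interval has no compactly supported cohomology. Therefore $V_n(I,t)=0$, and $c\le\theta/\pi$.

By Lemmas \ref{firstcyl} and \ref{chains}, $c=\int_\mu\lambda$ for a chain of some $\theta$-rectangle on $C$. All such integrals are congruent to $\theta/\pi$ mod $1$.
\finishproof

\subsection{The Second Cylinder}
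\label{second}

\begin{lemma}
\label{secondcyl}
If $\eta<c<1-\eta$, then $f$ has a critical point on $Y_2^-$ at level $c$.
\end{lemma}

\startproof
Let $e'_t\in V^{\le t}_{n-1}(Y_2)$ correspond to $e_t$ under Lemma \ref{exchange}. It is nonzero for $0<t<c$ and zero for $c<t\le2$. Put $t_0=\eta/4$. We first show that $e'_{t_0}$ comes from $Y_2^-$.

Let $W\subset Y_2$ be the set of points of height greater than $\eta/2$. Note that $Y_2-W\subset Y_2^-$. The class $e'_{t_0}$ is the image of the corresponding class for any angle $\theta'\in(\theta,\pi)$. So it suffices to prove that $V^{\le t_0}(W)=0$ when $\theta'$ is near $\pi$.

Admissible covectors of $W$ vanish along the circles of constant height. By (\ref{derivative}), this forces $|x^1|=|x^2|$, both at critical points and in the test for tameness.

Tameness needs checking only on the deleted circle of height $\eta/2$. Suppose $g_sx=M_{\theta'+\pi}x$ with $|x^1|=|x^2|>0$. Then either $x\in\Delta$, or we have a rectangle inscribed in a circle centered at $0$. The height is accordingly congruent to $0$ or to $\theta'/\pi$ mod $1$. For $\theta'$ near $\pi$ it is not $\eta/2$. So $W$ is tame.

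The level of a critical point on $W$ is its height plus $T(gx)-T(x)$. All four coordinates of $x$ and $gx$ have the same modulus. If this modulus is large, both terms vanish. On the remaining bounded set of $x$,
$$T(gx)-T(x)=T(\Psi_{\theta'}x)-T(\Psi_\pi x)\to0$$
uniformly as $\theta'\to\pi$, because $\Psi_\pi=\sigma$. So for $\theta'$ near $\pi$ all critical levels exceed $t_0$, and $V^{\le t_0}(W)=0$ by Lemma \ref{morse}.

Return to the angle $\theta$, and choose a class in $V_{n-1}^{\le t_0}(Y_2^-)$ which maps to $e'_{t_0}$. Since $n-1$ is odd, (\ref{arc}) and the Mayer--Vietoris sequence show that
$$V_{n-1}^{\le t}(Y_2^-)\to V_{n-1}^{\le t}(Y_2)$$
is injective for $\eta<t<1-\eta$. So our class dies in $Y_2^-$ exactly as $t$ passes $c$. Lemma \ref{morse} finishes the proof.
\finishproof

\subsection{The Main Argument}

\begin{lemma}
\label{graceful}
If $0<c<1$, then $c$ is the action of a graceful $\theta$-rectangle on $\gamma$.
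\end{lemma}

\startproof
Fix $\theta$. Call $\gamma$ {\it generic\/} if chains of inscribed $\theta$-rectangles with different boundaries have different integrals mod $1$.

Suppose first that $\gamma$ is generic. Choose $\eta$ small enough that $\eta<c<1-\eta$. Lemmas \ref{firstcyl} and \ref{secondcyl} give two chains with integral $c$, one of each kind in Lemma \ref{chains}. They have the same boundary, so they differ by a constant. Since $\int_\gamma\lambda=1$, they are equal.

Thus one chain $\mu$ is the sum of counterclockwise paths from $z_1$ to $z_2$ and from $z_3$ to $z_4$, and also satisfies $\mu\le1$. The two paths must be disjoint arcs. So $\gamma$ visits $z_1,z_2,z_3,z_4$ in this order, and the rectangle is graceful with action $c$.

Next we check that generic loops are $C^\infty$-dense among loops of area $1$. A perturbation can move four distinct points of the loop independently. By the transversality theorem, a small perturbation and rescaling therefore make all inscribed $\theta$-rectangles transverse solutions of their defining equations. As none is small, there are finitely many. They move smoothly under further small perturbations, and no new ones appear. If $\partial\mu\ne\partial\mu'$ then $\mu-\mu'$ is not constant. By Lemma \ref{variation}, some normal speed of mean zero changes $\int_{\mu-\mu'}\lambda$ at a nonzero rate. Finitely many such perturbations make the loop generic.

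For a general $\gamma$, take generic loops converging smoothly to it. We can realize them by perturbing the last factor of $\phi$. Their values of $c$ converge, by Lemma \ref{continuity}. The graceful rectangles cannot shrink, so a subsequence converges to a graceful rectangle on $\gamma$ with action $c$.
\finishproof

\noindent{\bf Proof of Theorem \ref{selector}:}
Translate and rescale the loops so that all have area $1$ and $\gamma_0=C$. An isotopy of loops of constant area extends to a compactly supported Hamiltonian isotopy $\phi_\tau$ starting at the identity. For large $m$, use the factors $\phi_{j\tau/m}\circ\phi_{(j-1)\tau/m}^{-1}$, $j=1,\dots,m$. One choice of $K$ and $N$ serves for all $\tau$ and $\theta$, and for all small perturbations. Multiply the resulting function $c$ by $A_\tau$. Lemmas \ref{continuity}, \ref{round} and \ref{graceful} give the three required properties.
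\finishproof

\section{A Loop with No Hyperbolic Set}

In this section we prove Theorem \ref{counter}. The notation is independent of \S\S3--5.

\subsection{The Example}

Let $n\ge3$ be odd, with $2\pi/n<\epsilon_0$. Put
$$P(u)=\cos nu,\qquad W(u)=-\frac{\cos2nu}n-\frac{\sin4nu}{4n}.$$
The function $W$ has period $\pi/n$, and $W'=2\sin^22nu+2\sin2nu-1$. Hence
\begin{equation}
\label{zeros}
W'(u)=0\quad\Longrightarrow\quad\sin2nu=\frac{\sqrt3-1}2>0.
\end{equation}
Our loop is the polar graph with radius
$$1+\epsilon P(u)+\epsilon^2B\,W(u).$$
We will choose $B$ large and then $\epsilon$ small. For small $\epsilon$ the loop is analytic and strictly convex.

To an inscribed $\theta$-rectangle we associate the point $(u,\theta)$ of the cylinder $(\R/2\pi\Z)\times(0,\pi)$, where $u=\arg(z_1-z_3)$. This assignment is continuous.

\begin{lemma}
\label{expansion}
There is a continuous function $E(u,\theta)$, independent of $B$ and $\epsilon$, such that every inscribed rectangle satisfies
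\begin{equation}
\label{necessary}
B\big(W(u+\theta)-W(u)\big)+E(u,\theta)=O(\epsilon).
\end{equation}
For fixed $B$, the error is uniform for $\theta$ in a compact subset of $(0,\pi)$. For $0<k<n$, the function $(-1)^kE(u,k\pi/n)$ is a positive constant times $\sin2nu$.
\end{lemma}

\startproof
Let $L$ be half the diameter of the rectangle. It is bounded below, since our loops converge in $C^1$ to a circle. Write the center as
$$(x+iy)e^{iu}=(\tilde x+i\tilde y)e^{i(u+\theta)}.$$
Then
\begin{equation}
\label{center}
y=\frac{\tilde x-x\cos\theta}{\sin\theta},\qquad\tilde y=\frac{\tilde x\cos\theta-x}{\sin\theta}.
\end{equation}
The vertices $z_1$ and $z_3$ are $(x\pm L+iy)e^{iu}$. Their squared moduli differ by $4Lx$, so $x=O(\epsilon)$. Likewise $\tilde x=O(\epsilon)$. Hence $y$, $\tilde y$ and $L-1$ are $O(\epsilon)$.

The arguments of $z_1$ and $z_3$ are $u+y$ and $u+\pi-y$, up to $O(\epsilon^2)$. Since these points lie on the loop,
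$$L\pm x+\frac{y^2}2=1\pm\epsilon P(u)+\epsilon yP'(u)+\epsilon^2BW(u)+O(\epsilon^3).$$
Subtracting and adding these equations gives
$$x=\epsilon P(u)+O(\epsilon^3),\qquad L=1+\epsilon^2BW(u)+\epsilon yP'(u)-\frac{y^2}2+O(\epsilon^3).$$
The other diagonal gives the same formulas with $\tilde x,\tilde y,u+\theta$ in place of $x,y,u$. Equating the two expressions for $L$, we get (\ref{necessary}) with
$$E=\tilde y_0P'(u+\theta)-y_0P'(u)+\frac{y_0^2-\tilde y_0^2}2.$$
Here $y_0$ and $\tilde y_0$ are given by (\ref{center}) with $x=P(u)$ and $\tilde x=P(u+\theta)$.

Let $\theta=k\pi/n$ and $s=(-1)^k$. Then $P(u+\theta)=sP(u)$, so $\tilde y_0=-sy_0$. Hence
$$E=-2y_0P'(u)=n\,\frac{s-\cos\theta}{\sin\theta}\,\sin2nu.$$
The coefficient has sign $s$.
\finishproof

\subsection{The Barriers}

For $0<k<n$ and $s=(-1)^k$, let $\Gamma_k$ be the circle in the cylinder given by
$$\theta=\frac{k\pi}n+s\,\delta\,W'(u).$$
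Choose $\delta>0$ so that $\delta\max|W'|<\pi/2n$ and $\delta\max|W''|<1$. By Taylor's Theorem and the periodicity of $W$, along $\Gamma_k$ we have
$$s\big(W(u+\theta)-W(u)\big)\ge\frac\delta2\,W'(u)^2.$$
Where $W'(u)=0$ we have $\theta=k\pi/n$, and so $sE>0$ by (\ref{zeros}) and Lemma \ref{expansion}. By compactness, for large $B$ the left side of (\ref{necessary}) is nonzero on all the $\Gamma_k$. Fix such a $B$. For small $\epsilon$, no inscribed rectangle maps to any $\Gamma_k$.

The circles $\Gamma_k$ cut the cylinder into $n$ bands, and $\theta$ varies by less than $2\pi/n$ on each band. A connected set of inscribed rectangles maps into a single band. This proves Theorem \ref{counter}.

\medskip
\noindent{\bf Remark:}
The conclusion also holds for all convex loops close enough to this one, including convex polygons. Short chords of such loops are nearly parallel to the nearby tangent of our loop, so their rectangles are not small. A sequence of their rectangles lying over some $\Gamma_k$ would therefore accumulate at a rectangle of our loop lying over $\Gamma_k$.

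\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

[{\bf AI1}] T. Asano and Y. Ike, {\it The rectifiable rectangular peg problem}, arXiv:2412.21057.

[{\bf AI2}] T. Asano and Y. Ike, {\it Liouville regular Jordan curves}, arXiv:2609.11598.

[{\bf C}] M. Chaperon, {\it Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris {\bf 298} (1984).

[{\bf CF}] K. Cieliebak and U. Frauenfelder, {\it A Floer homology for exact contact embeddings}, Pacific J. Math. {\bf 239} (2009).

[{\bf DM}] L. van den Dries and C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996).

[{\bf GL1}] J. E. Greene and A. Lobb, {\it The rectangular peg problem}, Ann. of Math. {\bf 194} (2021), 509--517.

[{\bf GL2}] J. E. Greene and A. Lobb, {\it Floer homology and square pegs}, arXiv:2404.05179.

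[{\bf GL3}] J. E. Greene and A. Lobb, {\it Square pegs between two graphs}, arXiv:2407.07798.

[{\bf GL4}] J. E. Greene and A. Lobb, {\it Jordan curves inscribe a positive measure of rectangles}, arXiv:2604.17116.

[{\bf GS}] S. Guillermou and P. Schapira, {\it Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, arXiv:1106.1576.

[{\bf H}] C. Hugelmeyer, {\it Inscribed rectangles in a smooth Jordan curve attain at least one third of all aspect ratios}, arXiv:1911.07336.

[{\bf LP}] X. Li and Y. Pan, {\it Rectangular pegs on Jordan curves of finite $p$-variation}, arXiv:2609.04918.

[{\bf M}] M. D. Meyerson, {\it Balancing acts}, Topology Proc. {\bf 6} (1981).

[{\bf P}] Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer (1992).

[{\bf S1}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed in Jordan loops}, arXiv:1804.00740.

[{\bf S2}] R. E. Schwartz, {\it Rectangle coincidences and sweepouts}, arXiv:1809.03070.

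[{\bf Ta}] T. Tao, {\it An integration approach to the Toeplitz square peg problem}, Forum Math. Sigma {\bf 5} (2017), e30.

[{\bf Tam}] D. Tamarkin, {\it Microlocal condition for non-displaceability}, arXiv:0809.1584.

[{\bf Th}] D. Th\'eret, {\it Rotation numbers of Hamiltonian isotopies in complex projective spaces}, Duke Math. J. {\bf 94} (1998).

[{\bf V}] C. Viterbo, {\it Symplectic topology as the geometry of generating functions}, Math. Ann. {\bf 292} (1992).

\endgroup

\end{document}
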